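\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\g}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\CC}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\ot}{\otimes}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ad}{ad}
\newenvironment{stm}[1]{\par\medskip\noindent{\bf #1}\par\nobreak\smallskip\itshape}{\par\medskip}
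\newenvironment{pf}{\par\noindent{\bf Proof.} }{\hfill$\square$\par\medskip}

\title{Completeness of quantum traces:\\ the case of rational reflection algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the commutant of the open chain transfer matrix in the Yangian of any simple Lie algebra, for all c-number boundary matrices that are invertible at infinity. It is the intersection of the coideal subalgebras attached to the two boundaries. When the product of the two boundary involutions is semisimple or regular, the commutant is generated by the quantum traces and the residual Lie symmetry. In the regular case the traces form a maximal commutative subalgebra. An explicit example shows that other boundaries can have further conserved quantities.
\end{abstract}

\section{Introduction}

Integrable systems with boundaries are governed by the reflection equation of Cherednik and Sklyanin \cite{Ch,Sk},
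\begin{equation}\label{re0}
R_{12}(u-v)K_1(u)R_{21}(u+v)K_2(v)=K_2(v)R_{12}(u+v)K_1(u)R_{21}(u-v).
\end{equation}
From a monodromy matrix $L(u)$ and two solutions $K,K'$, one for each end of the chain, one forms the transfer matrix
\begin{equation}\label{t0}
t(u)=\Tr\big(K^+(u)L(u)K(u)L(-u)^{-1}\big),\qquad K^+(u)=K'(u-\rho)^{-1}.
\end{equation}
Here $\rho$ is the crossing parameter, and $K^+$ solves the dual reflection equation. Extending a construction of Maillet \cite{Ma}, Avan and Doikou \cite{AD} proved that the traces of fused and dressed solutions, the \emph{quantum traces}, commute with each other. Their theorem was carried over to general quadratic algebras in \cite{NADR}. Appel and Vlaar \cite{AV} gave it a universal form for quantum affine algebras.

We address the converse problem: which operators commute with $t(u)$, and do the quantum traces account for all of them?

The closest earlier result is due to Nazarov and Olshanski \cite{NO}. They proved that the traces are maximal commutative in the two soliton non-preserving twisted Yangians of $\mathfrak{gl}_N$, when the dual boundary is a regular semisimple element of $\fso_N$ or $\mathfrak{sp}_N$. For the closed chain, Ilin and Rybnikov \cite{IR1,IR2} treated every simple Lie algebra and every semisimple twist: the Bethe subalgebra is maximal commutative among the elements invariant under the centralizer of the twist. Related Poisson algebras are studied in \cite{PY}, and symmetries of particular open chains in \cite{Do}. We know of no maximality theorem for the reflection algebras of \cite{MR,GR}, which are the ones attached to (\ref{re0}), or for exceptional Lie algebras.

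We work under the following conditions.

{\bf I.} The $R$ matrix is rational: it comes from an irreducible module over the Yangian $Y$ of a complex simple Lie algebra $\g$. No crossing or transposition symmetry of this module is assumed.

{\bf II.} The boundary matrices are c-number solutions with invertible limits at $u=\infty$. These limits define involutions $\theta,\theta'$ of $\g$, possibly trivial. We set
\[
c=\theta\theta',\qquad \fs=\g^{\theta}\cap\g^{\theta'}.
\]
The Lie algebra $\fs$ is the residual symmetry of the chain.

{\bf III.} The monodromy matrix is the universal one, with entries in $Y$. Conserved quantities are thus elements of $Y$, defined for all chains at once.

Our results come in three steps.

{\bf 1.} For every pair of boundaries, the commutant of $t(u)$ in $Y$ is the intersection of a left and a right coideal subalgebra, and all quantum traces are central in it (Theorem 1). This contains the commutativity theorem of \cite{AD} under conditions I--III.

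{\bf 2.} If $c$ is semisimple or regular, the commutant is generated by the quantum traces and $\fs$ (Theorem 2). In the regular case the traces are maximal commutative in the whole Yangian, and not only in the reflection algebra.

{\bf 3.} The statement of step 2 is false for general $c$. We construct additional, noncommuting conserved quantities for certain triangular boundaries (Theorem 3).

Several ideas are borrowed. The construction of universal $K$ matrices below imitates Drinfeld's cohomological approach to the universal $R$ matrix \cite{Dr}. The use of $K$ matrices to describe coideal subalgebras follows \cite{KS,AV}, and the double coset picture is that of quantum spherical functions \cite{No}. That the first Hamiltonian can determine all the higher ones was shown for the Gaudin model in \cite{Ry}. Twisted Yangians of all types, with the expected classical limit, are constructed by another method in \cite{Lu}.

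\section{Commuting traces and their commutant}

\subsection{Review on Yangians}

Let $G$ be the simply connected group of $\g$, let $I_\mu,I^\mu$ be dual bases for an invariant form, and let $\Omega=\sum I_\mu\ot I^\mu$. The Yangian \cite{Dr,CP} is generated by primitive elements $x\in\g$ and elements $J(x)$, with
\[
\Delta J(x)=J(x)\ot1+1\ot J(x)+\tfrac12[x\ot1,\Omega].
\]
All modules are finite-dimensional. We write $\pi$ for the action, and often omit it.

The group $\Aut\g$ acts on $Y$ by Hopf automorphisms, as do the shifts $\tau_a$, which fix $x$ and send $J(x)$ to $J(x)+ax$. Drinfeld's relations also admit an automorphism $\phi$ and an anti-automorphism $\omega$:
\[
\phi(x)=x,\quad \phi(J(x))=-J(x);\qquad \omega(x)=-x,\quad\omega(J(x))=-J(x).
\]
Both reverse the coproduct, and $\phi\tau_a=\tau_{-a}\phi$. The antipode is $S=\omega\tau_{-\rho}$, where $4\rho$ is the eigenvalue of the Casimir element on $\g$.

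There is a unique series $R(u)\in1+u^{-1}(Y\ot Y)[[u^{-1}]]$ such that, for $x\in Y$,
\begin{gather}
(\tau_u\ot1)\Delta(x)\,R(u)=R(u)\,(\tau_u\ot1)\Delta^{\op}(x),\label{R1}\\
(1\ot\Delta)R=R_{12}R_{13},\qquad(\Delta\ot1)R=R_{23}R_{13}.\notag
\end{gather}
It is the inverse of the series in \cite{GTW}; see also \cite{Dr}. It satisfies $R(u)R_{21}(-u)=1$ and $(\tau_a\ot\tau_b)R(u)=R(u+a-b)$, and it begins with
\begin{equation}\label{R2}
R(u)=1-\frac\Omega u+\frac1{u^2}\Big(\sum_\mu\big(J(I_\mu)\ot I^\mu-I_\mu\ot J(I^\mu)\big)+\frac{\Omega^2}2\Big)+\cdots.
\end{equation}
By uniqueness, $R$ is invariant under $\Aut\g$ and $(\phi\ot\phi)R=R_{21}$. The coproduct formula gives $(1\ot\omega)R(u)=R(u-\rho)^{-1}$. For a module $W$ we put $L_W(u)=(\pi\ot1)R(u)$.

We need two filtrations. The \emph{loop filtration} gives $x$ degree $0$ and $J(x)$ degree $1$, and its graded Hopf algebra is $U(\g[t])$. For the second, let $G_1$ be the group of arcs $g(z)\in G[[z]]$ with $g(0)=1$, and let $\cO$ be its algebra of polynomial functions, graded by dilation of $z$. Throughout, $z=1/u$. There is a filtration $F$ of $Y$ with
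\begin{equation}\label{gr}
\gr Y=\cO
\end{equation}
as Hopf algebras. For irreducible $W$, the coefficient of $u^{-r}$ in $L_W(u)$ has entries in $F_r$, and its symbol is the coefficient of $z^r$ in $\pi(g(z))$. This is \cite[Prop.~2.24]{IR1} for fundamental modules. It extends to the other irreducible modules because they are subquotients of tensor products of shifted fundamental ones.

Unless the loop filtration is named, degrees, symbols and $\gr$ refer to $F$. We have $F_1=\CC\oplus\g$. The filtration is preserved by $\Aut\g$ and by $\omega$, which induces $g\mapsto g^{-1}$. The primitive elements of $Y$ form $\g$, because the symbol of such an element is an additive character of $G_1$ and so has degree one.

For $f\in\cO$, let $\partial^L_\eta f$ and $\partial^R_\eta f$ be the derivatives along left and right multiplication by $\eta\in z\g[[z]]$. Define the polynomials
\[
\mathsf l_f(u)=\sum_{r\ge1,\,\mu}u^{r-1}\big(\partial^L_{I_\mu z^r}f\big)I^\mu,\qquad
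\mathsf r_f(u)=\sum_{r\ge1,\,\mu}u^{r-1}\big(\partial^R_{I_\mu z^r}f\big)I^\mu .
\]
Give $u$ degree one. If $x\in F_d$ has symbol $f$, then modulo terms of degree at most $d-2$,
\begin{equation}\label{lead}
(\pi\tau_u\ot1)\Delta(x)\equiv x-\mathsf l_f(u),\qquad(\pi\tau_u\ot1)\Delta^{\op}(x)\equiv x-\mathsf r_f(u).
\end{equation}
For the coefficients of $L_W(w)$ this follows from $(1\ot\Delta)R=R_{12}R_{13}$ and $R(w-u)=1-\Omega\sum_r u^{r-1}w^{-r}+\cdots$. The Leibniz rule extends it to products. Inserting (\ref{lead}) in (\ref{R1}) gives, for irreducible $W$ and to the same order,
\begin{equation}\label{flow}
[x,L_W(u)]\equiv\mathsf l_f(u)\,g(z)-g(z)\,\mathsf r_f(u).
\end{equation}

\subsection{Commuting traces related to rational reflection algebras}

Let $\theta\in\Aut\g$ satisfy $\theta^2=1$. Put $\fk=\g^\theta$, $\psi=\theta\phi$ and $\bar R=(1\ot\psi)R$. The properties of $R$ give
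\begin{equation}\label{Rbar}
\begin{gathered}
\bar R_{21}=\bar R,\qquad(\tau_a\ot\tau_b)\bar R(u)=\bar R(u+a+b),\\
(\Delta\ot1)\bar R=\bar R_{23}\bar R_{13},\qquad(1\ot\Delta)\bar R=\bar R_{13}\bar R_{12}.
\end{gathered}
\end{equation}
We use the reflection equation in the form
\begin{equation}\label{re}
R(u-v)k_1(u)\bar R(u+v)k_2(v)=k_2(v)\bar R(u+v)k_1(u)R(u-v),\qquad k(u)=1+O(u^{-1}).
\end{equation}
Each homogeneous component of (\ref{re}) is rational in $u,v$, so the equation may be expanded in any region.

Suppose that $J(\g)$ acts by zero on $V$, as it does on the suitably shifted vector modules of the classical algebras. Then (\ref{re}) on $V$ is equivalent to (\ref{re0}). Indeed, if $K$ solves (\ref{re0}) and $\kappa=K(\infty)$ is invertible, conjugation by $\kappa$ is an involution $\theta$ of $\g$ \cite{Go}. Then $\bar R=\kappa_1R\kappa_1^{-1}=\kappa_2R\kappa_2^{-1}$, and $k=K\kappa^{-1}$ solves (\ref{re}). The form (\ref{re}) also covers the other modules and the soliton non-preserving boundaries.

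We first extend fusion to all modules. A \emph{universal solution} is a series $\cK(u)=1+\sum_{n\ge1}\cK^{(n)}u^{-n}$ with coefficients in $Y$ such that
\begin{equation}\label{U}
{\rm(a)}\ \ \Delta\cK(u)=\cK_2(u)\bar R(2u)\cK_1(u),\qquad{\rm(b)}\ \ \tau_a\cK(u)=\cK(u+a).
\end{equation}
Applying (\ref{R1}) to the coefficients of $\cK(v)$, with shift $u-v$, shows that $\cK$ satisfies (\ref{re}) in $Y\ot Y$.

Put $\partial y=\Delta y-y\ot1-1\ot y$. If (a) holds modulo $u^{-n}$, its next order reads $\partial\cK^{(n)}=\Phi$, where $\Phi$ is the coefficient of $u^{-n}$ on the right of (a) computed with $\cK^{(n)}=0$. This $\Phi$ is a \emph{cocycle}:
\[
\Phi_{12}+(\Delta\ot1)\Phi=\Phi_{23}+(1\ot\Delta)\Phi .
\]
To see this, expand $(\Delta\ot1)\Delta\cK=(1\ot\Delta)\Delta\cK$ using (\ref{Rbar}). Both sides give $\cK_3\bar R_{23}\bar R_{13}\cK_2\bar R_{12}\cK_1$, and their errors at order $n$ are the two sides of the cocycle identity.

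\begin{stm}{Lemma 1: Lifting of reflection matrices}
Let $k$ solve (\ref{re}) on a nontrivial irreducible module $V$. Then $k$ is, up to a scalar series, the image of a universal solution.
\end{stm}

\begin{pf}
Write $\pi_a=\pi\tau_a$. For a cocycle $\Phi$ and $X\in(\End V)[a]$, put
\[
Z(\Phi)=X_1(a)+X_2(b)+(\pi_a\ot\pi_b)\Phi.
\]
Call the pair $(\Phi,X)$ \emph{compatible} if
\begin{equation}\label{comp}
Z(\Phi)R(a-b)=R(a-b)Z(\Phi_{21}).
\end{equation}
By (\ref{R1}), the pair $(\partial y,\pi_a(y)+p(a))$ is compatible for every $y\in Y$ and every scalar polynomial $p$. We claim that all compatible pairs have this form. We use induction on a common bound $d$ for the loop degree of $\Phi$ and the degree of $X$.

Every cocycle of $U(\g[t])$ is a coboundary plus an element of $\Lambda^2\g[t]$ \cite[Prop.~2.2]{Dr2}. After subtracting a pair $(\partial y,\pi_a(y))$, we may therefore assume that the degree $d$ symbol of $\Phi$ lies in $\Lambda^2\g[t]$. The degree $d$ component of (\ref{comp}) says that this symbol and its flip have the same image in $\End(V\ot V)[a,b]$. Since $\g$ acts faithfully, the symbol is zero. So $\Phi$ has loop degree less than $d$.

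Write $X=Aa^d+\cdots$ and set $a=b+w$. The coefficient of $b^d$ in (\ref{comp}) is $[R(w),A_1+A_2]=0$. At order $w^{-1}$ this shows that $A$ normalizes $\pi(\g)$. Hence $A=\pi(x)+A'$, where $x\in\g$ and $A'$ commutes with $\g$. At order $w^{-2}$ we obtain from (\ref{R2})
\[
\sum_\mu[A',J(I_\mu)]\ot I^\mu=\sum_\mu I_\mu\ot[A',J(I^\mu)].
\]
Pair the second factor with $\pi(\g)$ by the trace. The right side vanishes, because $A'$ commutes with $\g$. So $A'$ commutes with $J(\g)$, and is a scalar by Schur's lemma. Choose $y$ with loop symbol $xt^d$. Subtracting $(\partial y,\pi_a(y)+A'a^d)$ lowers both degrees below $d$, which proves the claim.

Now suppose that (a), (b) and $\pi(\cK)=k$ hold modulo $u^{-n}$. Let $\Phi$ be the next cocycle, and let $X(a)$ be the coefficient of $u^{-n}$ in $k(u+a)$. The coefficient of $u^{-n}$ in (\ref{re}), taken at the arguments $u+a$ and $u+b$, is (\ref{comp}). So we can choose $\cK^{(n)}$ with $\partial\cK^{(n)}=\Phi$ and $\pi_a(\cK^{(n)})=X(a)-p(a)$.

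For $a\in\CC$, the series $\tau_{-a}\cK(u+a)$ also satisfies (a) modulo $u^{-n-1}$, and it agrees with $\cK(u)$ modulo $u^{-n}$. The difference at order $n$ is primitive, so it lies in $\g$. It acts on $V$ by the scalar $p(0)-p(-a)$, so it is zero. This gives (b) to order $n$. Multiplying $k$ by $1-p(0)u^{-n}$ completes the induction.
\end{pf}

The next statement is not used in the proofs of the theorems. It shows that they apply to every pair of involutions of every $\g$.

\begin{stm}{Proposition 1: Existence}
Every $\theta$ admits a universal solution.
\end{stm}

\begin{pf}
For $\fsl_2$, apply Lemma 1 to $k=1$ on $\CC^2$. Otherwise let $D$ be the centralizer of $\theta$ in $\Aut\g$. It is reductive and fixes $\bar R$.

We check that $\g$ and $\Lambda^2\g$ have no $D$-invariants. Write $\g=\fk\oplus\mathfrak p$. The invariants of $\theta$ in $\Lambda^2\g$ form $\Lambda^2\fk\oplus\Lambda^2\mathfrak p$. If $\fk$ is semisimple, then $\mathfrak p$ is zero or irreducible orthogonal, and there are no $\fk$-invariants. Otherwise $\fk$ has centre $\CC x_0$, and the invariants are spanned by $x_0$ and by the form $(x_0,[\cdot,\cdot])$. A Chevalley involution for a Cartan subalgebra of $\fk$ belongs to $D$ and negates both.

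By (\ref{gr}), the graded version of the complex of cocycles and coboundaries computes the Lie algebra cohomology of $z\g[z]$. For $\g\ne\fsl_2$, the second cohomology is concentrated in degree two \cite{GL}, so it is a quotient of $\Lambda^2\g$. By induction on the degree, every $D$-invariant cocycle is thus $\partial y$ for an invariant $y$. This $y$ is unique, since $\g^D=0$. Hence (a) has exactly one invariant solution. Since $\tau_{-a}\cK(u+a)$ is also such a solution, (b) holds.
\end{pf}

Fix a universal solution $\cK$ and put
\[
\cT(u)=R(u)\cK_1(u)\bar R(u),\qquad\cT_W(u)=(\pi\ot1)\cT(u).
\]
The \emph{reflection algebra} $\cB\subset Y$ is generated by the second tensor components of the coefficients of $\cT$. The coefficient of $u^{-1}$ shows that $\fk\subset\cB$.

On $G_1$ define $\sigma(g)(z)=\theta(g(-z))$, and let $\Gamma$ be its fixed subgroup. We abbreviate $\tilde g=\sigma(g)$. The Lie algebra of $\Gamma$ is topologically spanned by the $yz^r$ with $r\ge1$ and $\theta y=(-1)^ry$. Hence $f\in\cO$ is right $\Gamma$-invariant exactly when $\mathsf r_f(u)=\theta\mathsf r_f(-u)$. By unitarity,
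\begin{equation}\label{Lbar}
(\pi\ot1)\bar R(u)=L_{\bar W}(-u)^{-1},
\end{equation}
where $\bar W$ is the module with action $\pi\psi$. For irreducible $W$, the symbol of $\cT_W$ is therefore $\pi(g\tilde g^{-1})$.

\begin{stm}{Lemma 2: Structure of the reflection algebra}
We have $\Delta\cB\subset Y\ot\cB$, and for $b\in\cB$,
\begin{gather}
\tau_u(b)\,\cK(u)=\cK(u)\,\tau_u\psi(b),\label{int1}\\
(\tau_u\ot1)\Delta(b)\,\cT(u)=\cT(u)\,(\tau_u\psi\ot1)\Delta(b).\label{int2}
\end{gather}
The algebra $\gr\cB$ consists of all right $\Gamma$-invariant functions. The coefficients of $\cT_V$ generate $\cB$ for any nontrivial irreducible $V$.
\end{stm}

\begin{pf}
The coideal property follows from $(1\ot\Delta)\cT=R_{12}\cT_{13}\bar R_{12}$. Equation (\ref{re}) for $\cK$ reads
\[
(1\ot\tau_v)\cT(u)\,\cK_2(v)=\cK_2(v)\,(1\ot\tau_v\psi)\cT(u),
\]
which is (\ref{int1}) on generators. For (\ref{int2}), move $\Delta(b)$ through the three factors of $\cT$. Use first (\ref{R1}), then (\ref{int1}) with $\Delta^{\op}(b)\in\cB\ot Y$, and last the image under $1\ot\psi$ of (\ref{R1}) for $\psi(b)$.

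Let $b\in\cB$ have degree $d$ and symbol $f$. Apply (\ref{int1}) to the first factor of $\Delta^{\op}(b)$, represented on $V$, and use (\ref{lead}). The term $b$ commutes with $\pi(\cK)$ and cancels. In degree $d-1$ there remains $\mathsf r_f(u)=\theta\mathsf r_f(-u)$, so $f$ is invariant.

Conversely, each $g\in G_1$ is uniquely of the form $e^\xi\gamma$ with $\sigma\xi=-\xi$ and $\gamma\in\Gamma$, and then $g\tilde g^{-1}=e^{2\xi}$. So the symbols of the coefficients of $\cT_V$ generate all invariant functions. Both remaining assertions follow.
\end{pf}

Take now a second involution $\theta'$ and a universal solution $\cK'$ for it. Primes denote the corresponding objects. We set
\[
\cB^+=\omega(\cB'),\qquad\cZ=\cB\cap\cB^+.
\]
By Lemma 2, $\Delta\cB^+\subset\cB^+\ot Y$, and $\gr\cB^+$ consists of the left $\Gamma'$-invariant functions. Also $\fs\subset\cZ$.

An \emph{auxiliary space} is a module $W$ with an operator $C$ such that $C\pi(x)=\pi(c(x))C$ for $x\in Y$. Its \emph{quantum trace} is
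\begin{equation}\label{H}
H_{W,C}(u)=\Tr_W\big(k^+(u)\,\cT_W(u)\big),\qquad k^+(u)=C\,\pi\big(\cK'(u-\rho)\big)^{-1}.
\end{equation}
Let $\cA$ be the algebra generated by the coefficients of all quantum traces.

In the setting of (\ref{re0}), the choice $W=V$, $C=\kappa\kappa'^{-1}$ gives (\ref{t0}) up to a scalar series. On tensor products of shifted copies of $V$, formula (\ref{U}) produces the fused matrices of \cite{AD}, with the spaces labelled in reverse order. Composing $C$ with an endomorphism of the module plays the role of dressing. Formula (\ref{H}) also admits modules, such as spinors, that need not occur in these products.

For irreducible $W$, the symbol of $H_{W,C}$ is $\chi(g\tilde g^{-1})$, where $\chi(h)=\Tr(C\pi(h))$ for $h\in G$.

\begin{stm}{Proposition 2: Centrality of the traces}
The algebra $\cA$ is contained in the centre of $\cZ$.
\end{stm}

\begin{pf}
Clearly $H=H_{W,C}(u)$ has coefficients in $\cB$. Put $v=u-\rho$, and represent the first tensor factor on $W$. Since $\omega$ reverses products and $\bar RC=C\bar R'$,
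\[
\omega(H)=\Tr\big(\cK(u)\,\bar R(v)^{-1}\,C\,\cK'(v)^{-1}R(v)^{-1}\big)=\Tr\big(\cK(u)\,C\,\cT'_W(v)^{-1}\big).
\]
This has coefficients in $\cB'$. So $\cA\subset\cZ$.

Let $\alpha=\pi\tau_u$ and $\beta=\pi\tau_u\psi$. For $y\in\cB^+$, apply (\ref{int1}) for $\cK'(v)$ to $\omega(y)$. Using $c\psi'=\psi$, $S=\tau_{-\rho}\omega$ and $S^{-1}=\tau_\rho\omega$, we get
\[
k^+\alpha(Sy)=\beta(S^{-1}y)\,k^+.
\]
Let $x\in\cZ$. In Sweedler's notation, $x_{(1)}\ot x_{(2)}\ot x_{(3)}$ lies in $\cB^+\ot Y\ot Y$, and (\ref{int2}) gives
\[
x\,\cT_W=\sum\alpha(Sx_{(1)})\,\alpha(x_{(2)})\,x_{(3)}\,\cT_W=\sum\alpha(Sx_{(1)})\,\cT_W\,\beta(x_{(2)})\,x_{(3)}.
\]
Therefore
\begin{align*}
xH&=\sum\Tr\big(\beta(x_{(2)})\,k^+\alpha(Sx_{(1)})\,\cT_W\big)\,x_{(3)}\\
&=\sum\Tr\big(\beta(x_{(2)}S^{-1}x_{(1)})\,k^+\cT_W\big)\,x_{(3)}=Hx.
\end{align*}
\end{pf}

\subsection{The commutant of the transfer matrix}

We can now prove the converse of Proposition 2. A single trace suffices.

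\begin{stm}{Theorem 1}
Let $(V,C)$ be an auxiliary space with $V$ irreducible and nontrivial and $C\ne0$, and let $t(u)=H_{V,C}(u)$. An element of $Y$ commutes with $t(u)$ if and only if it lies in $\cZ=\cB\cap\cB^+$. In particular, it then commutes with all quantum traces.
\end{stm}

\begin{pf}
The kernel of $C$ is a submodule, so $C$ is invertible. The highest $\g$-constituent of $V$ is nontrivial and occurs once, so $C$ preserves it. Hence $\chi$ is not constant on $G$. It follows that the ideal
\[
\{y\in\g:\ \Tr(C\,a\,y)=0\ \text{ for all }a\in U(\g)\}
\]
is not all of $\g$. It is therefore zero.

Suppose that $x$ commutes with $t(u)$ and that $x\notin\cB$. Choose $x_0\in x+\cB$ of least degree $d$, with symbol $f$. Then $f\notin\gr\cB$. Put
\[
p=\mathsf r_f(u)-\theta\mathsf r_f(-u),\qquad p'=\mathsf l_f(u)-\theta'\mathsf l_f(-u).
\]
By Lemma 2, $p\ne0$. By (\ref{flow}) and (\ref{Lbar}), the degree $d-1$ component of $[x_0,t(u)]$ is
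\begin{equation}\label{br}
\Tr(M'p')-\Tr(Mp),\qquad M=\tilde g^{-1}Cg,\quad M'=g\tilde g^{-1}C.
\end{equation}
Here we used $\theta(y)C=C\theta'(y)$ for $y\in\g$. Both $x_0-x$ and the coefficients of $t(u)$ lie in $\cB$, so $[x_0,t(u)]$ has coefficients in $\cB$. Hence (\ref{br}) is right $\Gamma$-invariant.

We now vary the arc $g$ at high order. If $r>d$, the derivatives along $yz^r$ annihilate $p$ and $p'$, whose coefficients have degree less than $d$. Take first $yz^r$ in the Lie algebra of $\Gamma$. Then $\partial^R_{yz^r}M'=0$ and $\partial^R_{yz^r}M=z^r[M,y]$. Both parities of $r$ are available, so
\[
\Tr(Mq)=0\qquad\text{for }q=[y,p]\text{ and every }y\in\g.
\]

Suppose that $\Tr(Maq)=0$ for some $a\in U(\g)$. Differentiating along an arbitrary $y'z^r$ with $r>d$ gives
\[
\Tr(My'aq)-(-1)^r\Tr(\theta(y')Maq)=0 .
\]
Comparing two consecutive values of $r$ yields $\Tr(My'aq)=0$. By induction, $\Tr(Maq)=0$ for all $a\in U(\g)$.

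Now $C^{-1}M$ is an invertible element of $\pi(U(\g))\ot\cO[[z]]$. Hence $\Tr(Caq)=0$ for all $a$, and the first paragraph gives $q=0$. Thus $[\g,p]=0$, and so $p=0$. This contradiction proves that $x\in\cB$.

If $x\notin\cB^+$, choose instead $x_0\in x+\cB^+$ of least degree. Then $p'\ne0$, and (\ref{br}) is left $\Gamma'$-invariant. The left derivative along $yz^r$ in the Lie algebra of $\Gamma'$ annihilates $M$ and sends $M'$ to $z^r[y,M']$. Along an arbitrary $y'z^r$ it sends $M'$ to $z^r(y'M'-(-1)^rM'\theta'(y'))$. The same argument gives $p'=0$. Hence $x\in\cZ$.

The converse and the last assertion are Proposition 2.
\end{pf}

\subsection{Generators of the commutant}

The symbols of $\cZ$ lie in the algebra $\mathcal I$ of functions on $G_1$ that are left $\Gamma'$-invariant and right $\Gamma$-invariant. We now compute $\mathcal I$.

Write the Jordan decomposition of $c$ as $\exp(\ad e)\,c_s$. The algebra $\fm=\g^{c_s}$ is reductive and contains the nilpotent element $e$. Since $\theta'c\theta'=c^{-1}$, the involution $\theta'$ preserves $\fm$, and $\theta'e=-e$.

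We call $c$ \emph{regular} if $e$ is regular in $\fm$. For inner $c$ this means $\dim\g^c=\operatorname{rk}\g$. Regular pairs exist for every $\g$: take a Chevalley involution and its product with a regular element of the torus that it inverts. The automorphism $c$ is semisimple whenever $\theta$ and $\theta'$ commute, as for diagonal boundaries, or preserve a common compact form.

Choose homogeneous free generators $P_i$ of the invariant polynomials on $\fm$ that are eigenvectors of $\theta'$. Put
\[
\cX=\{\ell\in e+z\fm[[z]]:\ \sigma'\ell=-\ell\},\qquad\Gamma_\fm=\Gamma'\cap\exp(z\fm[[z]]).
\]

\begin{stm}{Lemma 3: Reduction to the centralizer}
There is a graded embedding $\mathcal I\subset\CC[\cX]^{\Gamma_\fm}$. Under it, every coefficient of every $P_i(\ell(z))$ is a polynomial in the symbols of quantum traces.
\end{stm}

\begin{pf}
The map $g\mapsto\Lambda=g\tilde g^{-1}c$ identifies $G_1/\Gamma$ with the set of arcs $\Lambda$ in $\Aut\g$ such that
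\[
\Lambda(0)=c,\qquad\theta'\Lambda(-z)\theta'=\Lambda(z)^{-1}.
\]
The group $\Gamma'$ acts on these arcs by conjugation. The operator $1-c$ is invertible on $\fm^\perp$, and the differential of $\exp$ is invertible at $e$. Solving order by order in $z$, we can therefore write uniquely
\[
\Lambda=e^{\ad n}\,e^{\ad\ell}c_s\,e^{-\ad n},\qquad n\in z\fm^\perp[[z]],\quad\ell\in e+z\fm[[z]].
\]
Uniqueness forces $\sigma'n=n$ and $\sigma'\ell=-\ell$. So every $\Gamma'$-orbit meets the arcs $e^{\ad\ell}c_s$ with $\ell\in\cX$, and restriction to them is the required embedding.

The functions $\chi$ are invariant under the twisted conjugation $h\mapsto aha'$, where $a'=c(a)^{-1}$. By the Peter--Weyl theorem, all such functions are spanned by twisted characters, one for each dominant weight $\lambda=\sum\lambda_i\varpi_i$ fixed by the diagram automorphism of $c$. The irreducible $Y$-module with Drinfeld polynomials $u^{\lambda_i}$ \cite{CP} is isomorphic to its twist by $c$, so it is an auxiliary space. Its $\chi$ is a nonzero multiple of the twisted character of $\lambda$, plus lower ones. Hence the $\chi$ span all functions invariant under twisted conjugation. Right multiplication by $\exp e$ identifies these with the class functions on the coset $Gc_s$.

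The group $G^{c_s}$ is connected \cite[Thm.~8.2]{St}. By Luna's slice theorem \cite{Luna}, the map from its adjoint quotient to $Gc_s/\!/G$ is \'etale at the identity. Consequently each $P_i$ is a formal power series in finitely many functions of the form $\ell\mapsto\chi(\exp\ell\,\exp(-e))-\chi(1)$. These vanish at $z=0$ along $\ell(z)$. Each coefficient of $P_i(\ell(z))$ is therefore a polynomial in the coefficients of the series $\chi(g\tilde g^{-1})$.
\end{pf}

Let $\epsilon=\pm1$, and define signs $\epsilon_i$ by $P_i(\epsilon\theta'x)=\epsilon_iP_i(x)$. For an arc $\xi=\sum_{r\ge0}\xi_rz^r$ in $\fm$ with $\sigma'\xi=\epsilon\xi$, let $P_i^{(r)}$ be the coefficient of $z^r$ in $P_i(\xi(z))$. It vanishes unless $(-1)^r=\epsilon_i$. We call $P_i^{(r)}$ \emph{admissible} if $r\ge1$ and $(-1)^r=\epsilon_i$.

\begin{stm}{Lemma 4: Arcs through a regular point}
On the arcs with a fixed regular value $\xi_0$, the admissible coefficients take arbitrary values and freely generate the $\Gamma_\fm$-invariant functions. This remains true over any extension field of $\CC$.
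\end{stm}

\begin{pf}
By Kostant's criterion \cite{Ko}, the differentials $dP_i(\xi_0)$ are independent, and their common kernel is $[\fm,\xi_0]$. Choose a $\theta'$-stable complement $\mathfrak v$ to this kernel.

If $\theta'y=(-1)^ry$, then $\exp(yz^r)$ belongs to $\Gamma_\fm$. It adds $[y,\xi_0]$ to $\xi_r$ and fixes the earlier coefficients. So every orbit meets the slice on which $\xi_r\in\mathfrak v$ for all $r\ge1$. On this slice, $P_i^{(r)}$ equals $dP_i(\xi_0)\xi_r$ plus a polynomial in earlier coefficients. The $dP_i(\xi_0)$ with $\epsilon_i=(-1)^r$ are coordinates on the part of $\mathfrak v$ where $\epsilon\theta'=(-1)^r$. Hence the admissible coefficients are coordinates on the slice, and the lemma follows.
\end{pf}

Suppose now that $c$ is semisimple. Then $e=0$ and $\ell=z\xi$, where $\sigma'\xi=\xi$ and $\xi_0\in\fm^{\theta'}=\fs$. Let $\ft$ be a Cartan subalgebra of $\fs$. Its centralizer in $\fm$ is a Cartan subalgebra, so a generic $\xi_0$ is regular in $\fm$. The nonregular points can, however, form a hypersurface in $\fs$, and this needs separate treatment.

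\begin{stm}{Lemma 5: The semisimple case}
If $c$ is semisimple, $\CC[\cX]^{\Gamma_\fm}$ is freely generated by linear coordinates of $\xi_0\in\fs$ and the admissible coefficients of $P_i(\xi(z))$.
\end{stm}

\begin{pf}
We first show that, for a general point $\xi_0$ of any irreducible hypersurface $D\subset\fs$, the admissible coefficients take arbitrary values. If $D$ contains a regular element of $\fm$, this is Lemma 4.

Otherwise $D$ is a component of the nonregular locus, so it is stable under the adjoint group of $\fs$. It is thus the zero set of an invariant polynomial, and it meets $\ft$ in a hypersurface. Let $h$ be a general point of a component of $D\cap\ft$. This component is the kernel of a weight of $\ft$ on $\fm$. Let $\fl$ be the centralizer of $h$ in $\fm$. The kernel is central in $\fl$, so the fixed subalgebra of $\theta'$ in $[\fl,\fl]$ has rank one. The pair formed by $[\fl,\fl]$ and this subalgebra is then one of
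\[
(\fsl_2,\fsl_2),\qquad(\fsl_2\oplus\fsl_2,\fsl_2),\qquad(\fsl_3,\fso_3),\qquad(\fsl_2,\fso_2).
\]
In the first three cases the subalgebra contains a regular nilpotent element $n$ of $[\fl,\fl]$. Then $h+n$ lies in $D$ and is regular in $\fm$, which we excluded.

In the last case $h$ is regular in $\fs$, so the conjugates of such points $h$ are dense in $D$. It suffices to treat $\xi_0=h$, and we use only arcs in $\fl$. The basic invariants of $\fl$ are the linear forms on its centre and the determinant on $\fsl_2$. The former clearly give arbitrary series of the required parity with the prescribed constant terms. For the latter, the arc
\[
\begin{pmatrix}0&z\\ z\,q(z^2)&0\end{pmatrix}
\]
has determinant $-z^2q(z^2)$, an arbitrary even series vanishing at $0$. The map from the adjoint quotient of $\fl$ to that of $\fm$ commutes with $\theta'$. It is \'etale at $h$, because the Weyl group of $\fl$ is the stabilizer of $h$. It is therefore bijective on $\sigma'$-fixed arcs through that point, and our first assertion follows.

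Now let $f$ be an invariant. By Lemma 4 over the field $\CC(\fs)$, we have $\delta f=\sum_\nu\delta_\nu P^\nu$. Here the $P^\nu$ are distinct monomials in the admissible coefficients, and $\delta,\delta_\nu\in\CC[\fs]$ have no common factor. If $\delta$ vanished on a hypersurface $D$, this would give a nontrivial relation among the admissible coefficients at a general point of $D$. Hence $\delta$ is constant. Algebraic independence follows from Lemma 4.
\end{pf}

\begin{stm}{Theorem 2}
{\bf 2a.} If $c$ is regular, then $\cZ=\cA$. This algebra is a polynomial algebra and a maximal commutative subalgebra of $Y$.

{\bf 2b.} If $c$ is semisimple, then $\cZ=U(\fs)\ot\cA_0$ for a polynomial subalgebra $\cA_0\subset\cA$. The traces and the centre of $U(\fs)$ generate a maximal commutative subalgebra of the centralizer $Y^{\fs}$. The traces and any maximal commutative subalgebra of $U(\fs)$ generate a maximal commutative subalgebra of $Y$.
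\end{stm}

\begin{pf}
We have $\gr\cZ\subset\mathcal I\subset\CC[\cX]^{\Gamma_\fm}$. In the regular case apply Lemma 4 with $\xi=\ell$ and $\epsilon=-1$. In the semisimple case apply Lemma 5. In both cases the admissible coefficients are homogeneous, and by Lemma 3 they are the symbols of elements $h_{i,r}\in\cA$. Let $\cA_0$ be generated by these elements.

In the regular case we obtain $\gr\cA_0=\gr\cZ$. Hence $\cA_0=\cA=\cZ$, with free generators $h_{i,r}$.

In the semisimple case, the symbols of $\fs\subset\cZ$ span a space of dimension $\dim\fs$ in degree one. They are therefore all the linear forms in $\xi_0$. By Proposition 2, multiplication $U(\fs)\ot\cA_0\to\cZ$ is a homomorphism. It is an isomorphism on graded algebras, so it is an isomorphism.

Finally, the proof of Lemma 3 provides a nontrivial irreducible auxiliary space. By Theorem 1, anything that commutes with $\cA$ lies in $\cZ$. This proves maximality in 2a. In 2b, let $Q\subset U(\fs)$ be a subalgebra with commutant $Q'$ in $U(\fs)$. Its commutant in $\cZ$ is $Q'\ot\cA_0$. Taking $Q$ to be $U(\fs)$, or a maximal commutative subalgebra, gives the remaining assertions.
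\end{pf}

\subsection{Hidden symmetries}

It is natural to expect that the traces and $\fs$ generate the commutant for all boundaries. This fails already for the Yang $R$ matrix with constant boundary matrices. Take $\g=\fsl_{2m}$ with the trace form, $V=\CC^{2m}$, and, in blocks of size $m$,
\begin{equation}\label{ex}
K=\kappa=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad K'=\kappa'=\begin{pmatrix}1&2\\0&-1\end{pmatrix}.
\end{equation}
Both matrices have square $1$, so they solve (\ref{re0}). Here $\fs\cong\fsl_m$ consists of the matrices $\mathrm{diag}(x,x)$. The automorphism $c$ is unipotent, and it is not regular if $m\ge2$.

\begin{stm}{Theorem 3}
For the boundaries (\ref{ex}) and $m\ge2$, the commutant $\cZ$ is not generated by $\cA$ and $\fs$. For $m\ge3$, even its $\fs$-invariant part is noncommutative.
\end{stm}

\begin{pf}
Let $E=\sum\pi(I_\mu)\ot I^\mu$ and $\mathbf J=\sum\pi(I_\mu)\ot J(I^\mu)$. The subscripts $+$ and $-$ denote the block diagonal and off-diagonal parts. By (\ref{R2}), the coefficient of $u^{-2}$ in $(\pi\ot1)(R\bar R)$ is
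\[
2E_+^2-2\mathbf J_--[E_+,E_-].
\]
Its entries lie in $\cB$, since $\cK$ acts on $V$ by a scalar. Let $a$ and $d$ be the diagonal blocks of $E$, and $b$ its lower left block. For an $m\times m$ matrix $X$, put $y=\left(\begin{smallmatrix}0&X\\0&0\end{smallmatrix}\right)$. Taking the trace against $y$ gives
\[
2J(y)+q\in\cB,\qquad q=\Tr X(db-ba).
\]
The two products have the same ordering correction, so $q$ equals its own symmetrization. From now on, all quadratic expressions are computed in the symmetric algebra of $\g$ and then symmetrized.

We have $\kappa'=h\kappa h^{-1}$ for $h=\left(\begin{smallmatrix}1&-1\\0&1\end{smallmatrix}\right)$, and $h$ commutes with $y$. The corresponding blocks of $h^{-1}Eh$ are $a'=a+b$, $d'=d-b$ and $b$. So $2J(y)+q'\in\cB'$, where $q'=\Tr X(d'b-ba')$. Since $\omega$ fixes symmetrized quadratic elements, $2J(y)-q'\in\cB^+$.

Substituting $b=a'-a=d-d'$ gives
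\[
q+q'=N-N',\qquad N=\Tr X\big(a^2+d^2+[a,d]\big),
\]
where $N'$ is the same expression in $a',d'$. We have $N\in U(\fk)$ and $N'\in U(\fk')$. Hence
\[
w(X)=2J(y)+q-N=2J(y)-q'-N'
\]
belongs to $\cB\cap\cB^+$. The map $X\mapsto w(X)$ is $\fs$-equivariant, and the loop symbol of $w(X)$ is $2yt$.

The quadratic Casimir element of $\fs$ commutes with $\cA$ and $\fs$. If $X$ is not scalar, it does not commute with $yt$ in $U(\g[t])$, and so it does not commute with $w(X)$. This proves the first assertion.

For the second, arrange the generators of $\fs$ in a matrix $\Sigma$, and define the matrix $\mathsf W$ by $w(X)=\Tr X\mathsf W$. The symmetrizations of $\Tr\Sigma^2\mathsf W$ and $\Tr\Sigma^2\mathsf W^2$ are $\fs$-invariant elements of $\cZ$. Their loop symbols lie in the enveloping algebra of the semidirect sum of $\fs$ and the abelian algebra formed by the $yt$. Up to a nonzero factor, the corresponding Poisson bracket is
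\[
\Tr\big(\mathsf W\,[\Sigma^2,\Sigma\mathsf W^2+\mathsf W^2\Sigma]\big)=\tfrac13\Tr\,[\Sigma,\mathsf W]^3.
\]
Every traceless matrix is a commutator, so this polynomial is nonzero for $m\ge3$. The two elements therefore do not commute.
\end{pf}

\section{Conclusion and prospective}

The argument rests on three features.

{\bf Step 1 -} A boundary matrix on one irreducible module extends to all modules, and so defines a trace for every auxiliary space.

{\bf Step 2 -} Commuting with one trace forces an element into both coideal subalgebras. The reason is that the high order coefficients of the monodromy matrix can be varied independently of any given element.

{\bf Step 3 -} The symbols of the commutant are functions on $\Gamma'\backslash G_1/\Gamma$, which can be computed when $c$ is semisimple or regular.

Two groups of questions are left open.

\medskip\noindent{\bf Generators for the remaining boundaries}

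When $c$ is neither semisimple nor regular, Theorem 1 still identifies the commutant, but we have no general list of its generators. We also do not know whether every function in $\mathcal I$ is then the symbol of a conserved quantity. The elements $w(X)$ of Theorem 3, together with $\fs$, resemble the generators of a finite $W$-algebra for a nilpotent element of Jordan type $(2^m)$. We have not proved such an identification.

\medskip\noindent{\bf Extensions beyond conditions I--III}

The commutativity theorem of \cite{AD} also allows trigonometric $R$ matrices and operator-valued or singular boundary matrices, and our converse does not cover these. The universal $K$ matrices used in \cite{AV} would replace Step 1 in the trigonometric case, and Proposition 2 is of a purely Hopf algebraic nature. Steps 2 and 3 would need a substitute for (\ref{gr}). Finally, our statements concern the Yangian itself. Whether the traces have simple spectrum on a given finite chain is a separate question.

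\end{document}
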